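\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\Aaut}{A_{\mathbf{aut}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{A short proof of the classification of\\ compact $SO(3)$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Mrozinski, the fusion rules of $SO(3)$ force a compact quantum group to be the quantum automorphism group of a finite dimensional $C^*$-algebra with a homogeneous faithful state. We give a short proof. The $C^*$-algebra is generated by explicit operators, and one inequality between quantum dimensions serves both to find its size and to identify the quantum group. The proof needs no skein relation and no prior knowledge of the representation theory of quantum automorphism groups.
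\end{abstract}

\section{Introduction and main result}

Given a finite dimensional $C^*$-algebra $A$ and a faithful state $\varphi$, Wang \cite{Wang} constructed the largest compact quantum group of symmetries of $(A,\varphi)$. We write $\Aaut(A,\varphi)$ for its Hopf $*$-algebra. Using Temperley--Lieb algebras, Banica \cite{Ban1,Ban2} found that it has the fusion rules of $SO(3)$ whenever $\dim A\geq 4$ and $\varphi$ is homogeneous (a $\delta$-form, in his terminology). The converse is the main theorem of Mrozinski's paper \cite{Mro}, and our purpose is to give a simpler proof of it.

\begin{theo}[{\cite[Theorem 1.1]{Mro}}]\label{Main}
Every compact Hopf algebra having the corepresentation semi-ring of $SO(3)$ is isomorphic, as a Hopf $*$-algebra, to $\Aaut(A,\varphi)$, for some $C^*$-algebra $A$ with $4\leq\dim A<\infty$ and some homogeneous faithful state $\varphi$ on $A$.
\end{theo}

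Such a Hopf algebra $H$ is called a \emph{compact $SO(3)$-deformation}. Its fundamental comodule $W$ satisfies $W\otimes W\simeq\C\oplus W\oplus W_2$, and the candidate for $A$ is $\C\oplus W$.

In \cite{Mro}, a product on $\C\oplus W$ is assembled from the morphisms $W\otimes W\to\C$ and $W\otimes W\to W$. To prove that it is associative, one has to determine the relations between these morphisms, and in particular to show that a certain cube root of unity, the rotation eigenvalue, equals $1$. Further signs have to be determined to obtain a positive involution. Banica's theorem then identifies $H$. The related categorical results also go through relations of this kind. Grossman and Snyder \cite[Lemma 3.2 and Theorem 3.4]{GS} compute the rotation eigenvalue and deduce that $\C\oplus W$ is a Q-system. Etingof and Ostrik \cite[Appendix A]{EO} classify the pivotal categories with the fusion rules of $SO(3)$ by means of the trivalent skein theory of Morrison, Peters and Snyder \cite{MPS}.

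We define $A$ instead as an algebra of operators on $\C\oplus W$, so that associativity is automatic and the involution is the operator adjoint. It is generated by a copy of $W$ whose square does not contain $W_2$, and finding this copy amounts to taking one square root. The work is to bound the size of $A$. It is done by the identity
$$(W_n\otimes W)\cap(W\otimes W_n)=W_{n+1}\qquad(n\geq2),$$
where $W_n$ is the top component of $W^{\otimes n}$, and this identity follows in a few lines from the positivity of the quantum trace. The case $n=2$ leads to $A\simeq\C\oplus W$. The general case shows that $\Aaut(A,\varphi)\to H$ is bijective. Thus the rotation eigenvalue never appears, and neither Banica's theorem nor Tannaka--Krein duality is used. We rely only on Woronowicz's Peter--Weyl theory and on the universal property of $\Aaut(A,\varphi)$.

Sec.~2 states this background and proves two lemmas valid for every compact Hopf algebra. Sec.~3 contains the construction of $A$ and the proof of Theorem \ref{Main}.

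\section{Preliminaries}

\subsection{Compact Hopf algebras and quantum traces}

The facts recalled here are due to Woronowicz \cite{Wor}; see \cite[Chapter 11]{KS} and \cite[Chapter 1 and Section 2.2]{NT}. Comodules are finite dimensional right comodules, algebras and subalgebras are unital, and inner products are linear in the second variable.

A Hopf $*$-algebra $H$ is \emph{compact} if every comodule $U$ has an inner product for which its matrix of coefficients $u\in\End(U)\otimes H$ is unitary. We always use such inner products. Orthogonal projections onto subcomodules are then colinear, so all comodules are semisimple. The matrix coefficients of a complete family of non-isomorphic simple comodules form a basis of $H$. The Haar state $h$ satisfies $h(b^*b)>0$ for $b\neq0$, and for any comodule $(U,\alpha)$ the map $(\id\otimes h)\alpha$ is the colinear projection onto the space $U^{{\rm co}H}$ of coinvariants.

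A \emph{comodule algebra} is a comodule which is an algebra and whose coaction is an algebra morphism. For a \emph{comodule $C^*$-algebra} we also ask the coaction to preserve $*$. In that case, the adjoints of the elements of a subcomodule $X$ form a subcomodule isomorphic to the conjugate $\overline X$, which is also the dual of $X$. The basic example is $\End(U)\simeq U\otimes\overline U$, with coaction $T\mapsto u(T\otimes1)u^*$ and coinvariants $\End_H(U)$.

Each comodule $U$ carries a positive invertible operator $F_U$. Put $\Tr_U=\tr(F_U\,\cdot\,)$, the \emph{quantum trace}. These operators have the following properties:
\begin{enumerate}
\item $F_{U\otimes V}=F_U\otimes F_V$, and $TF_U=F_VT$ for every colinear $T:U\to V$;
\item $\tr(F_U)=\tr(F_U^{-1})$;
\item the partial trace $\id\otimes\Tr_V$ maps $\End_H(U\otimes V)$ into $\End_H(U)$.
\end{enumerate}
By the first property, $\Tr_U$ is a positive trace on $\End_H(U)$, the \emph{quantum dimension} $d(U)=\tr(F_U)$ is additive and multiplicative, and the projection onto a subcomodule $X$ has quantum trace $d(X)$. By the second, $d(U)=\frac12\tr(F_U+F_U^{-1})\geq\dim U$.

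The next estimate comes from the Markov property of the trace, a standard tool in subfactor theory since \cite{Jon}.

\begin{lemma}\label{Trace}
Let $U,M,V$ be comodules with $M$ simple, and let $X\subset U\otimes M$ and $Y\subset M\otimes V$ be subcomodules. Then
$$d\big((X\otimes V)\cap(U\otimes Y)\big)\leq\frac{d(X)\,d(Y)}{d(M)}.$$
\end{lemma}

\begin{proof}
Let $p$, $q$ and $r$ be the orthogonal projections onto $X$, $Y$ and the intersection. By Schur's lemma, $(\id\otimes\Tr_V)(q)$ is a scalar, and applying $\Tr_M$ shows that this scalar is $d(Y)/d(M)$. Since $r\leq(p\otimes1)(1\otimes q)(p\otimes1)$, we get
\[
\Tr_{U\otimes M\otimes V}(r)\leq\Tr_{U\otimes M\otimes V}\big((p\otimes1)(1\otimes q)\big)=\frac{d(Y)}{d(M)}\,\Tr_{U\otimes M}(p).\qedhere
\]
\end{proof}

\subsection{Homogeneous states}

Let $\varphi$ be a faithful state on a finite dimensional $C^*$-algebra $A$, and let $(a_i)$ be an orthonormal basis for the inner product $\varphi(a^*b)$. The tensor dual to the bilinear form $\varphi(ab)$ is $\sum_ia_i\otimes a_i^*$, so the definition of \cite[Section 2.2]{Mro} reads as follows.

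\begin{defi}
The state $\varphi$ is \emph{homogeneous} if the linear form $a\mapsto\varphi\big(a\sum_ia_ia_i^*\big)$ is a nonzero multiple of $\varphi$.
\end{defi}

It is well known that ergodic coactions give such states. We include the argument.

\begin{lemma}\label{Ergodic}
Let $(A,\alpha)$ be a comodule $C^*$-algebra with $A^{{\rm co}H}=\C1$. There is a unique colinear map $\varphi:A\to\C$ with $\varphi(1)=1$, and it is a homogeneous faithful state.
\end{lemma}

\begin{proof}
The trivial comodule occurs once in $A$, so $\varphi$ exists, is unique, and is given by $\varphi(a)1=(\id\otimes h)\alpha(a)$. Embed $A$ in some $M_k(\C)$ and write $\alpha(a)=(b_{ij})\in M_k(H)$. Then $k\varphi(a^*a)=\sum_{i,j}h(b_{ij}^*b_{ij})>0$ for $a\neq0$, so $\varphi$ is a faithful state.

With $(a_i)$ as above, write $\alpha(a_i)=\sum_ja_j\otimes u_{ji}$. The colinearity of $\varphi$, applied to the elements $a_i^*a_j$, gives $u^*u=1$. As $u$ is invertible, we also have $uu^*=1$, which shows that $\sum_ia_ia_i^*$ is coinvariant. This nonzero positive element is therefore a nonzero scalar.
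\end{proof}

\subsection{The universal property of $\Aaut(A,\varphi)$}

We use Wang's construction \cite{Wang} only through the following statement, which serves as the definition of $\Aaut(A,\varphi)$. See also \cite{Ban1,Ban2}.

\begin{prop}\label{Universal}
Let $\varphi$ be a faithful state on a finite dimensional $C^*$-algebra $A$. There is a compact Hopf algebra $\Aaut(A,\varphi)$, with a coaction $\alpha_A$ for which $A$ is a comodule $C^*$-algebra and $\varphi$ is colinear, such that:
\begin{enumerate}
\item the coefficients of $\alpha_A$ generate $\Aaut(A,\varphi)$ as an algebra;
\item for any other such coaction $\alpha$ of a compact Hopf algebra $H$, there is a Hopf $*$-algebra morphism $f:\Aaut(A,\varphi)\to H$ with $(\id\otimes f)\alpha_A=\alpha$.
\end{enumerate}
\end{prop}

\section{Compact $SO(3)$-deformations}

From now on $H$ is a compact $SO(3)$-deformation. This means that its simple comodules can be listed, without repetition, as $W_0=\C$, $W_1=W$, $W_2,\dots$, with
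$$W_n\otimes W\simeq W\otimes W_n\simeq W_{n-1}\oplus W_n\oplus W_{n+1}\qquad(n\geq1).$$
We have $\overline W\simeq W$ because $\C$ occurs in $W\otimes W$. We also have $\dim W\geq3$: the values $1$ and $2$ would give $\dim W_2=-1$ and $\dim W_3=-1$ respectively. By induction, $W^{\otimes n}$ contains exactly one copy of $W_n$, and its other simple summands have smaller index. \emph{We identify $W_n$ with this subspace of $W^{\otimes n}$.} By uniqueness, $W_{n+1}$ lies in both $W_n\otimes W$ and $W\otimes W_n$.

The main step towards Theorem \ref{Main} is the following.

\begin{prop}\label{Algebra}
There is an $H$-comodule $C^*$-algebra which is isomorphic to $\C\oplus W$ as a comodule.
\end{prop}

Together with Lemma \ref{Ergodic}, this recovers \cite[Proposition 3.1]{Mro}. Its categorical counterpart is \cite[Theorem 3.4]{GS}, which needs only the decomposition of $W\otimes W$ and $d(W_2)>1$; we also use the decomposition of $W_2\otimes W$. Our construction is modelled on the classical case.

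\begin{ex}
For the group $SO(3)$ acting on $W=\C^3$, put $L(x)y=\mathrm{i}\,x\times y$ and
$$\pi(x)=\begin{pmatrix}0&x^t\\x&L(x)\end{pmatrix}\in\End(\C\oplus W).$$
Since $L(x)L(y)=(x\cdot y)\,\id-yx^t$, the traceless symmetric parts of $xy^t$ and $L(x)L(y)$ cancel in the lower right block of $\pi(x)\pi(y)$. In other words, $W_2$ is absent from $\pi(W)\pi(W)$. Indeed $\pi(x)\pi(y)=(x\cdot y)1+\mathrm{i}\,\pi(x\times y)$, which is the multiplication rule of the Pauli matrices, so that $\C1\oplus\pi(W)\simeq M_2(\C)$.
\end{ex}

In general we will arrange only this cancellation of $W_2$, and two lemmas will do the rest. The first is an analogue of Kostant's theorem that highest weight orbits are cut out by quadrics. For $\Aaut(A,\varphi)$ it reflects the description of $W_n$ by Jones--Wenzl projections (see \cite{Bra}), and similar pairs of subspaces were studied for free quantum groups in \cite{Ver}. Here we derive it from the fusion rules alone.

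\begin{lemma}\label{Intersection}
For all $n\geq2$ we have $(W_n\otimes W)\cap(W\otimes W_n)=W_{n+1}$, and
\begin{equation}\label{Quadratic}
W_n=\bigcap_{i+j=n-2}W^{\otimes i}\otimes W_2\otimes W^{\otimes j}.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $d_k=d(W_k)$ satisfy $d_{k+1}+d_{k-1}=(d_1-1)d_k$ for $k\geq1$. Since $d_0=1$ and $d_1\geq3$, they are increasing. Put $K=(W_n\otimes W)\cap(W\otimes W_n)$, and suppose that $K$ is strictly larger than $W_{n+1}$. Then $K$ also contains a copy of $W_{n-1}$ or of $W_n$. Lemma \ref{Trace}, applied in $W\otimes W_{n-1}\otimes W$, gives
$$(d_1-1)d_n=d_{n+1}+d_{n-1}\leq d(K)\leq\frac{d_n^2}{d_{n-1}}.$$
Hence $d_n\geq(d_1-1)d_{n-1}=d_n+d_{n-2}$, which is absurd. Formula \eqref{Quadratic} follows by induction on $n$.
\end{proof}

Call a comodule \emph{small} if it is a direct sum of copies of $W_0$ and $W_1$. Subcomodules, quotients and sums of small comodules are small. For subcomodules $X,Y$ of a comodule algebra, $XY$ denotes the span of the products $xy$. It is a quotient comodule of $X\otimes Y$.

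\begin{lemma}\label{Small}
Let $X\simeq W$ be a subcomodule of an $H$-comodule algebra. If $X^2$ is small, then so is the subalgebra generated by $X$.
\end{lemma}

\begin{proof}
The subcomodules $W_2\otimes W$ and $W\otimes W_2$ of $W^{\otimes3}\simeq W_0\oplus3W_1\oplus2W_2\oplus W_3$ are both isomorphic to $W_1\oplus W_2\oplus W_3$, and their intersection is $W_3$ by Lemma \ref{Intersection}. Therefore
\begin{equation}\label{Cubic}
W^{\otimes3}/(W_2\otimes W+W\otimes W_2)\simeq W_0\oplus W_1.
\end{equation}
The comodules $X^0=\C1$ and $X$ are small. Assume that $X^n$ and $X^{n+1}$ are small. To see that $X^{n+2}$ is small, it is enough to consider $YX^2$ for a simple subcomodule $Y\subset X^n$. If $Y\simeq W_0$, then $YX^2$ is a quotient of $X^2$. If $Y\simeq W$, consider the multiplication map
$$W^{\otimes3}\simeq Y\otimes X\otimes X\longrightarrow YX^2.$$
It vanishes on $W_2\otimes W$ because $YX\subset X^{n+1}$ is small, and on $W\otimes W_2$ because $X^2$ is small. So $YX^2$ is small by \eqref{Cubic}.
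\end{proof}

\begin{proof}[Proof of Proposition \ref{Algebra}]
\emph{Step 1: the generators.} Since $\End(W)\simeq W_0\oplus W_1\oplus W_2$, there is a colinear embedding $L:W\to\End(W)$. Its image is the only copy of $W\simeq\overline W$, so it is stable under adjoints. The formula $L(x^\sharp)=L(x)^*$ thus defines an antilinear involution $\sharp$ on $W$. In Sweedler's notation, the coaction sends $x^\sharp$ to $x_{(0)}^\sharp\otimes x_{(1)}^*$.

Let $V=\C\Omega\oplus W$ be the orthogonal sum, with $\Omega$ a coinvariant unit vector. The four blocks of $\End(V)$ are subcomodules, isomorphic to $\C$, $W$, $W$ and $\End(W)$. The map $x\mapsto\ket{x}\bra{\Omega}$ is colinear. Hence so is the linear map $x\mapsto(\ket{x^\sharp}\bra{\Omega})^*=\ket{\Omega}\bra{x^\sharp}$. Multiplying the two, we get a colinear bijection
$$\theta:W\otimes W\to\End(W),\qquad x\otimes y\mapsto\ket{x}\bra{y^\sharp}.$$
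As $\Hom_H(W_2,\End(W))$ is one-dimensional, the map $x\otimes y\mapsto L(x)L(y)$ agrees on $W_2$ with $s\theta$, for some $s\in\C$.

If $s=0$, then by Lemma \ref{Small} the $*$-subalgebra of $\End(W)$ generated by $L(W)$ is small. It must be $\C1\oplus L(W)$, and we are done. So assume $s\neq0$, choose $c\in\C$ with $1+c^2s=0$, and define a colinear embedding
$$\pi:W\to\End(V),\qquad\pi(x)=\begin{pmatrix}0&\bra{x^\sharp}\\ \ket{x}&cL(x)\end{pmatrix}.$$
The diagonal blocks of a product are given by
\begin{equation}\label{Product}
\pi(x)\pi(y)=\begin{pmatrix}\langle x^\sharp,y\rangle&\cdots\\ \cdots&\ket{x}\bra{y^\sharp}+c^2L(x)L(y)\end{pmatrix}.
\end{equation}
As a function of $x\otimes y$, this matrix vanishes on $W_2$. For the lower right block this is the choice of $c$, and the other three blocks contain no copy of $W_2$. So $\pi(W)^2$ is small, and by Lemma \ref{Small} the subalgebra $A\subset\End(V)$ generated by $\pi(W)$ is small.

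\medskip
\emph{Step 2: $A^{{\rm co}H}=\C1$.} The space $\End_H(V)$ is spanned by $1$ and $p=\ket{\Omega}\bra{\Omega}$, so we have to show that $p\notin A$. Otherwise $A$ would contain all the operators $\pi(x)\,p\,\pi(y)=\ket{x}\bra{y^\sharp}$. These span the block $\End(W)$, which is not small.

\medskip
\emph{Step 3: $A$ is a $C^*$-algebra.} An antilinear involution has nonzero fixed vectors, so $W$ has an orthonormal basis $(e_i)$ with $e_1^\sharp=e_1$. The number $\tau=\sum_i\|e_i^\sharp\|^2$ then satisfies $\tau>1$. The tensor $\sum_ie_i\otimes e_i^\sharp=\theta^{-1}(\id_W)$ is coinvariant, so $\sum_i\pi(e_i)\pi(e_i^\sharp)$ is a scalar by Step~2. Comparing its two diagonal blocks with the help of \eqref{Product}, we find
$$(\tau-1)\,\id_W=c^2\sum_iL(e_i)L(e_i)^*.$$
Hence $c^2>0$, that is, $c$ is real. It follows that $\pi(x)^*=\pi(x^\sharp)$, and $A$ is a $*$-subalgebra of $\End(V)$.

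\medskip
\emph{Step 4: $A=\C1\oplus\pi(W)$.} The state $a\mapsto\langle\Omega,a\Omega\rangle$ is colinear, so it is faithful on $A$ by Lemma \ref{Ergodic}. Thus $a\mapsto a\Omega$ is injective and $\dim A\leq1+\dim W$. Since $A$ contains $\C1\oplus\pi(W)$, the two are equal.
\end{proof}

It remains to identify $H$, and this is a second application of Lemma \ref{Intersection}.

\begin{proof}[Proof of Theorem \ref{Main}]
Take $A$ as in Proposition \ref{Algebra}. Then $\dim A\geq4$ and $A^{{\rm co}H}=\C1$. Let $\varphi$ be the homogeneous faithful state of Lemma \ref{Ergodic}, and identify $W$ with $\ker\varphi$. Put $H'=\Aaut(A,\varphi)$ and let $f:H'\to H$ be the morphism of Proposition \ref{Universal}. The decomposition $A=\C1\oplus W$ and the multiplication map $m:W\otimes W\to A$ are colinear for both $H'$ and $H$.

We first check that $\ker m=W_2$. Fix a nonzero $x\in W$; then $x^*\in W$ and $\varphi(x^*x)>0$. In particular, the image of $m$ is not contained in $W$. It is not contained in $\C1$ either, since the identity $(x^*x)y=x^*(xy)$ would then make every $y\in W$ a multiple of $x^*$. Being an $H$-subcomodule of $\C1\oplus W$, this image is all of $A$, and so $\ker m=W_2$.

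By \eqref{Quadratic}, for $n\geq2$ the space $W_n$ is therefore the kernel of the $H'$-colinear map
$$(\id^{\otimes i}\otimes m\otimes\id^{\otimes j})_{i,j}:W^{\otimes n}\longrightarrow\bigoplus_{i+j=n-2}W^{\otimes i}\otimes A\otimes W^{\otimes j},$$
whose target is a direct sum of copies of $W^{\otimes(n-1)}$ and $W^{\otimes(n-2)}$. In particular every $W_n$ is an $H'$-comodule. Let $C(U)\subset H'$ denote the span of the coefficients of an $H'$-comodule $U$. By semisimplicity, $W^{\otimes n}$ is isomorphic to the direct sum of the kernel and the image of the above map, so
$$C(W^{\otimes n})\subset C(W_n)+C(W^{\otimes(n-1)})+C(W^{\otimes(n-2)}).$$
The algebra $H'$ is generated by $C(W)$, so by induction
$$H'=\sum_{n\in\N}C(W^{\otimes n})=\sum_{n\in\N}C(W_n).$$

Now fix a basis of each $W_n$. The resulting matrix coefficients in $H'$ form a spanning family. The map $f$ sends them, term by term, to the matrix coefficients of the $W_n$ in $H$, which form a basis of $H$. Hence $f$ is bijective, and it is an isomorphism of Hopf $*$-algebras.
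\end{proof}

\end{document}
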